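# Minimax rates for estimating the error density from noisy high-frequency data

Claude

*Autonomous unpublished manuscript*

## Summary

We study estimation of the density of measurement errors that contaminate high-frequency observations of an Itô process. For errors whose characteristic function is positive and decays at least like $|s|^{-\alpha}$, with $\alpha>3/2$, Chang et al. (2018) obtained mean integrated squared error of order $n^{-1/2}$ and stated that this order is minimax. We show that it can be improved by a power of $n$ for every such $\alpha$. We determine the minimax rate over their model for all $\alpha>1$, exactly when $\alpha>3$ and up to a logarithmic factor otherwise. The exponent has three regimes, and one estimator adapts to all of them without any moment condition on the errors. For centred errors with bounded variance, we also remove the assumptions that the characteristic function is real and nonzero.

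## 1. Introduction

A process recorded at very short time intervals is rarely recorded exactly. In finance, the gap between a transaction price and the latent price is called microstructure noise, and at the highest frequencies it dominates the observed increments (Zhang et al., 2005). Much work aims to remove this noise, for example by pre-averaging (Jacod et al., 2009). Its distribution is also of interest. Jacod et al. (2017) and Li & Linton (2022) estimated its moments, and Bibinger et al. (2026) fitted a parametric model for one-sided noise.

Chang et al. (2018) estimated the whole error density. They treated neighbouring observations as approximate replicates and took the square root of the empirical characteristic function of their differences, building on Meister (2007) and Delaigle et al. (2008). Their Theorem 1 bounds the mean integrated squared error by $Cn^{-1/2}$ when the characteristic function is positive and of order $|s|^{-\alpha}$, with $\alpha>3/2$. Their Theorem 2 states that no estimator does better. We know of no later improvement.

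In this paper we show that the minimax risk in their model is, up to a logarithmic factor, $n^{-r(\alpha)}$, where

$$
r(\alpha)=(2\alpha-1)\gamma(\alpha),\qquad 
\gamma(\alpha)=\begin{cases}9/(16\alpha+8),&1<\alpha\le 7/4,\\ 5/(8\alpha+6),&7/4\le\alpha\le3,\\ 1/(2\alpha),&\alpha\ge3.\end{cases}\tag{1}
$$

The function $r$ increases, with $r(3/2)=9/16$, $r(7/4)=5/8$ and $r(3)=5/6$, and it tends to one. Thus the lower bound of Chang et al. (2018) is false as stated, for every $\alpha>3/2$. Their upper bound is unaffected. The last regime in (1) is the rate that would be optimal if the errors were observed directly. We also treat asymmetric errors, a case they left open, under a bound on the variance.

Several of our ingredients have precedents. Efromovich (2005) showed that residuals can replace regression errors without loss when the regression function is differentiable, which diffusion paths are not. Comte & Kappus (2015) dispensed with symmetry for exact replicates. Adaptation by combining confidence bounds goes back to Goldenshluger & Nemirovski (1997). Our lower bound uses the second-moment method for mixtures; see Ingster & Suslina (2003).

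Throughout, $\ell=\log n$ and $n$ is sufficiently large. Positive constants $c$ and $C$ may change from line to line. They, and the required size of $n$, depend only on $\alpha$, $T$ and the constants defining the model. We write $a_n\asymp b_n$ if $c\le a_n/b_n\le C$.

## 2. Methodology

### 2.1. Model and data

We observe $Y_{t_j}=X_{t_j}+U_{t_j}$ at deterministic times $0=t_0<\dots<t_n=T$, with $T$ fixed. The latent process satisfies

$$
dX_t=\mu_t\,dt+\sigma_t\,dB_t,\qquad \sup_tE(\mu_t^4)\le C_1,\qquad \sup_tE(\sigma_t^4)\le C_1. \tag{2}
$$

Here $B$ is a Brownian motion, $\mu$ is locally bounded and progressively measurable, and $\sigma$ is a positive, locally bounded Itô semimartingale. The law of $X_0$ is unrestricted. The following conditions are those of Chang et al. (2018).

**Assumption 1.** The $U_{t_j}$ are independent of each other and of $X$, and have common density $f_U$.

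**Assumption 2.** The ratio $\min_j(t_j-t_{j-1})/\max_j(t_j-t_{j-1})$ is bounded away from zero.

**Assumption 3.** The characteristic function $\varphi(s)=E(e^{isU})$ is real and has no zeros.

By continuity, Assumption 3 implies $\varphi>0$. For $C_2>1$, let $\mathcal P_1=\mathcal P_1(\alpha,C_1,C_2)$ be the collection of models satisfying (2), Assumptions 1–3 and

$$
|\varphi(s)|\le C_2(1+|s|)^{-\alpha}\qquad(s\in\mathbb R).\tag{3}
$$

This is their class. It imposes no condition on the tails of $f_U$.

### 2.2. Estimating the error density $f_U$

Let $N$ be the largest power of two with $3N\le n$. For $j=1,\dots,N$, put $Y_j^0=Y_{t_{3j-2}}$, and let $(Y_j^1,Y_j^2)$ be $(Y_{t_{3j-1}},Y_{t_{3j}})$ in an order chosen by an independent fair coin. Write $Y^a_j=X^a_j+U^a_j$. The coins can be removed by averaging the final estimator over them, which does not increase its risk.

For a power of two $m\le N$, divide $\{1,\dots,N\}$ into consecutive sets of size $m$, called $m$-blocks. For complex vectors indexed by the $m$-blocks $I$, put

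$$
\langle x,y\rangle=\frac mN\sum_I\operatorname{Re}(x_I\bar y_I),\qquad \|x\|^2=\langle x,x\rangle .
$$

We use the Fejér pair $k(t)=(1-|t|)_+$ and $K(x)=\int k(t)e^{itx}dt=\{\sin(x/2)/(x/2)\}^2$.

Fix a frequency $s$, let $\bar s$ be the smallest power of two with $\bar s\ge1+|s|$, and suppose that $\bar s\le N^{3/8}$. Put

$$
u=\min(\bar s,N^{1/4}),\qquad \nu=\ell N^{1/2}u/\bar s^2,
$$

so that $\nu\ge\ell$. A tuning is a triple $\lambda=(m,M,w)$, where $m$ and $M$ are powers of two with $\ell^3\le m\le N/\bar s^2$ and $1\le M\le N$, and $w\in\{0\}\cup\{2^r:r\in\mathbb Z\}$.

Given $\lambda$, let $\hat X_j$ be the lower median of the $Y^0$'s in the $M$-block containing $j$. For $a=1,2$ and each $m$-block $I$, define

$$
K_j^a=K\{w(Y_j^a-\hat X_j)\},\qquad V_I^a=\frac1m\sum_{j\in I}e^{isY_j^a},\qquad Z_I^a=\frac1m\sum_{j\in I}e^{isY_j^a}K_j^a,
$$

and

$$
\hat A=\frac{\langle V^1,Z^2\rangle+\langle V^2,Z^1\rangle}2,\qquad \hat B=\langle Z^1,Z^2\rangle,\qquad 
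\hat q=\min\Big(1,\ \frac\nu m+\max_{I,a}\frac1m\sum_{j\in I}K_j^a\Big).
$$

When $w=0$, both $\hat A$ and $\hat B$ are blockwise versions of the statistic of Chang et al. (2018). When $w>0$, $Z$ gives weight mainly to observations with small residuals, and serves as an instrument for the unknown factor $e^{isX}$. With

$$
b_w(s)=\int k(t)\varphi(s+wt)\,dt,
$$

a good tuning gives $\hat A\approx\varphi b_w$ and $\hat B\approx b_w^2$, so that $\max_\kappa(2\kappa\hat A-\kappa^2\hat B)\approx\varphi^2$. The weights reduce the variance of $Z$, yet $\varphi/b_w$ is bounded on average over $s$. This is the source of the faster rate.

A poor tuning can, up to small terms, only decrease this maximum. We therefore maximize over tunings as well:

$$
\hat\Phi(s)=\sup_\lambda\ \max_{0\le\kappa\le\hat q^{-1/2}}\Big\{2\kappa\hat A-\kappa^2\hat B-\kappa\ell^2\Big(\frac{\hat q}{Nm}\Big)^{1/2}\Big\}.\tag{4}
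$$

Finally, put

$$
\hat\varphi(s)=\min\big[\{\hat\Phi(s)^{1/2}-\ell N^{-1/2}\}_+,\ \ell/\bar s\big]
$$

if $\bar s\le N^{3/8}$, and $\hat\varphi(s)=0$ otherwise. Our estimator is

$$
\hat f_U(x)=\frac1{2\pi}\int e^{-isx}\hat\varphi(s)\,ds .
$$

It does not depend on $\alpha$, $C_1$ or $C_2$.

### 2.3. Properties of the density estimator

The first result separates the contributions of low and high frequencies. All proofs are in the Appendix.

**Proposition 1.** *Let $\alpha>1$ and $1\le S\le N^{3/8}/4$. Uniformly over $\mathcal P_1$,*

$$
\int_{|s|\le S}E(\hat\varphi-\varphi)^2\,ds\le C\ell^4\big\{S/n+S^2\min(S,n^{1/4})^{1/2}n^{-5/4}\big\},
$$

$$
\int_{|s|>S}E(\hat\varphi-\varphi)^2\,ds\le C\big(S^{1-2\alpha}+\ell^2/n\big).
$$

Balancing these bounds gives the three regimes in (1).

**Theorem 1.** *(i) For every $\alpha>1$,*

$$
\sup_{\mathcal P_1}E\|\hat f_U-f_U\|_2^2\le C(\log n)^4\,n^{-r(\alpha)}.
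$$

*(ii) For $\alpha>3$, there is an estimator $f_U^*$, depending on $\alpha$, with*

$$
\sup_{\mathcal P_1}E\|f_U^*-f_U\|_2^2\le Cn^{-(2\alpha-1)/(2\alpha)}.
$$

The next theorem shows that the exponent cannot be improved anywhere in this range.

**Theorem 2.** *Let $\alpha>1$. With the infimum taken over all estimators,*

$$
\inf_{\hat f}\sup_{\mathcal P_1}E\|\hat f-f_U\|_2^2\ge
\begin{cases}c\,n^{-r(\alpha)}(\log n)^{-1/4},&7/4\le\alpha<3,\\ c\,n^{-r(\alpha)},&\text{otherwise.}\end{cases}
$$

In the middle regime, the densities used for the lower bound have a spread that grows with $n$, which makes $X$ harder to locate. Bounding the variance removes this difficulty, as we show next.

### 2.4. Estimating the density of asymmetric errors

Let $\mathcal P_2$ be defined as $\mathcal P_1$, but with Assumption 3 replaced by $E(U)=0$ and $E(U^2)\le C_3$. Now $\varphi$ may be complex and may vanish. Some centring condition is necessary, since a constant can be moved between $X$ and $U$.

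Let $M$ be the largest power of two not exceeding $N^{1/2}$, and let $\check X_j$ be the mean of the $Y^0$'s in the $M$-block containing $j$. With $S=n^{1/\max(4,2\alpha)}$, define

$$
\check\varphi(s)=\frac1N\sum_{j=1}^Ne^{is(Y_j^1-\check X_j)},\qquad \check f_U(x)=\frac1{2\pi}\int_{-S}^Se^{-isx}\check\varphi(s)\,ds .
$$

**Theorem 3.** *For every $\alpha>1/2$,*

$$
\sup_{\mathcal P_2}E\|\check f_U-f_U\|_2^2\le Cn^{-(2\alpha-1)/\max(4,2\alpha)}.
$$

*Suppose that $C_3$ exceeds a constant depending on $\alpha$ and $C_2$. Then the minimax risk over $\mathcal P_2$ is at least $cn^{-(2\alpha-1)/(2\alpha)}$ when $\alpha\ge2$, and at least $c(n\log^2n)^{-(2\alpha-1)/4}$ when $7/4\le\alpha<2$.*

This upper bound is also $o(n^{-1/2})$ for every $\alpha>3/2$. The smoothness at which the direct-observation rate becomes attainable falls from three to two.

## 3. Discussion

Theorems 1 and 2 give the minimax exponent for the model of Chang et al. (2018) throughout $\alpha>1$, the range in which (3) makes $\varphi$ integrable. For $1<\alpha\le3$, our upper and lower bounds differ by a power of $\log n$, and we have not determined the correct power. We have not treated $\mathcal P_1$ for $\alpha\le1$, where $f_U$ can be unbounded, and we do not claim that Theorem 3 is optimal for $\alpha<7/4$. The results are asymptotic. The penalty in (4) was chosen to simplify the proofs, and would need calibration before use on data.

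## Appendix

### A.1. Two lemmas

For an $m$-block $I$, let $o_I$ be the oscillation of $X$ over the time interval spanned by its $3m$ observations. Let $\Omega_m$ be the average of $o_I^2$ over the $m$-blocks. By (2), Assumption 2 and the Hölder and Burkholder–Davis–Gundy inequalities,

$$
E(o_I^4)\le C(m/n)^2,\qquad E(\Omega_m^2)\le C(m/n)^2.\tag{A1}
$$

In §§A.1–A.3 the model belongs to $\mathcal P_1$, with $\alpha>1$. Put $p(x)=\operatorname{pr}(|U|\le x)$ and $q_w=b_w(0)=E\{K(wU)\}$. Since $\varphi$ is integrable, $p(x)\le Cx$. Since $|\sin 2y|\le2|\sin y|$, we have $K(2y)\le K(y)$. Also, $0\le K\le 1$, and $K\ge0.9$ on $[-1,1]$.

**Lemma 1.** *Write $b=b_w(s)$.*

*(a) For fixed $y$, the function $F(x)=E[e^{is(x+U)}K\{w(x+U-y)\}]$ satisfies*

$$
|F|\le b,\qquad |F(x)-e^{isx}b|\le b\min(2,w|x-y|),\qquad |F'|\le C .
$$

*(b) If $0<wx\le1$, then $q_w\le7p(x)/(wx)$.*

*(c) If $w>0$ and $w\ge2|s|$, then $b\ge q_w/16\ge p(1/w)/32$.*

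*(d) For $w>0$, $\int_{-S}^S\varphi(s)/b_w(s)\,ds\le8S+2w$.*

*Proof.* (a) We have

$$
F(x)=e^{isx}\int k(t)\varphi(s+wt)e^{iwt(x-y)}\,dt .
$$

Positivity of $\varphi$ gives the first two bounds and $|F'|\le(|s|+w)b$. Now $wb\le\int\varphi\le C$, and $|s|b\le C$ by (3) when $|s|>2w$.

(b) By Fourier inversion,

$$
p(x)\ge E\{k(U/x)\}=\frac x{2\pi}\int K(xt)\varphi(t)\,dt\ge\frac{0.9x}{2\pi}\int_{-w}^w\varphi\ge\frac{0.9}{2\pi}\,xwq_w .
$$

(c) We have $b\ge(4w)^{-1}\int_{-w/4}^{w/4}\varphi\ge q_{w/4}/16\ge q_w/16$, and $q_w\ge0.9\,p(1/w)$.

(d) On an interval $H$ of length $w/2$, $b_w\ge(2w)^{-1}\int_H\varphi$, so that $\int_H\varphi/b_w\le2w$. At most $4S/w+1$ such intervals cover $[-S,S]$. ∎

Let $\mathcal H$ be the $\sigma$-field generated by $X$, the $U_j^0$ and the coins. Given $\mathcal H$, the $U_j^1$ and $U_j^2$ are independent with density $f_U$. Let $v^a$, $z^a$, $A$ and $B$ be the conditional means of $V^a$, $Z^a$, $\hat A$ and $\hat B$. Define $q$ as $\hat q$, but with each $K_j^a$ replaced by its conditional mean. Put

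$$
\zeta^2=\frac{\|z^1\|^2+\|z^2\|^2}2,\qquad \mathcal L=\frac{\langle V^1-v^1,z^2\rangle+\langle V^2-v^2,z^1\rangle}2,
$$

$$
\epsilon=(\ell/N)^{1/2},\qquad\tau=\ell(Nm)^{-1/2}.
$$

By Lemma 1(a) and the definitions,

$$
\|v^a\|\le\varphi,\qquad\zeta\le b_w,\qquad \ell/m\le q\le q_w+\nu/m,\qquad \epsilon^2\le\tau\le\epsilon q^{1/2}.
$$

**Lemma 2.** *Fix $s$. With probability at least $1-n^{-2}$, simultaneously for all tunings, $\hat q\asymp q$ and*

$$
|\hat A-A-\mathcal L|\le C(\epsilon\varphi+\tau)q^{1/2},\qquad |\mathcal L|\le C(\epsilon\zeta+\tau q^{1/2}),
$$

$$
|\hat B-B|\le C(\epsilon\zeta q^{1/2}+\tau q),\qquad \|z^1-z^2\|^2\le C\{\ell\Omega_1/m+1/(Nm)\}.
$$

*Proof.* First fix $m$ and $M$, and let $w$ be a function of $X$ and the $U_j^0$. Each concentration bound below fails with probability at most $n^{-10}$. Bernstein's inequality for the sums $\sum_{j\in I}K^a_j$, together with $\nu\ge\ell$, gives $\hat q\asymp q$.

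Let the vector $y$ be determined by $\mathcal H$ and the half-sample other than $a$. Conditionally on these, $\langle Z^a-z^a,y\rangle$ is a sum of independent centred terms. They have total variance at most $q\|y\|^2/N$, and each is bounded by $2\|y\|(Nm)^{-1/2}$. Bernstein's inequality gives

$$
|\langle Z^a-z^a,y\rangle|\le C\epsilon q^{1/2}\|y\|.
$$

Taking $y$ equal to $1$ or $i$ on one block and zero elsewhere gives $\|Z^a-z^a\|\le C(q\ell/m)^{1/2}$. Both bounds hold for $V^a-v^a$ with $q$ replaced by one. Expanding the bilinear forms, and using $\epsilon(\ell/m)^{1/2}=\tau$, proves the bounds on $\hat A$, $\mathcal L$ and $\hat B$.

Given $X$ and the $U^0_j$, the variable $m(z_I^1-z_I^2)$ is a sum of terms with independent random signs. By Lemma 1(a), the $j$th term has modulus at most $C|X_j^1-X_j^2|$. Hoeffding's inequality gives $\|z^1-z^2\|^2\le C\ell\Omega_1/m$.

It remains to handle all $w$ at once. The sum $G(w)=\sum_{j,a}E(K_j^a\mid\mathcal H)$ lies in $[0,2N]$ and does not depend on the coins. Group the positive values of $w$ by the integer part of $G(w)$. Apply the preceding bounds to $w=0$ and to one representative of each group.

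Each $K_j^a$ is monotone along powers of two. Hence the oscillations of the $K_j^a$ over a group have conditional means with sum at most one. By Bernstein's inequality, the oscillations themselves have sum at most $C\ell$. Within a group, therefore:

- $Z^a$ changes by at most $C\tau$ in norm;
- $z^a$ changes by at most $(Nm)^{-1/2}$ in norm;
- $q$ and $\hat q$ change by at most $C\ell/m$, and hence by bounded factors.

At a representative, $\|V^a\|\le\varphi+C(\ell/m)^{1/2}$ and $\|Z^a\|\le C\zeta+C(q\ell/m)^{1/2}$. Since $\epsilon^2\le\tau\le\epsilon q^{1/2}$, the Cauchy–Schwarz inequality shows that the resulting changes are within the stated bounds. A union bound over $O(\ell^2n^2)$ events completes the proof. ∎

### A.2. Proof of Proposition 1

Fix $s$ with $\bar s\le N^{3/8}$. Let $\mathcal E$ be the intersection of the event in Lemma 2 with $\{\Omega_1\le u/(\bar sN^{1/2})\}$. By (A1), $\operatorname{pr}(\mathcal E^c)\le C\bar s^2/(nu^2)$. Both $\varphi$ and $\hat\varphi$ lie in $[0,\ell/\bar s]$, so

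$$
E\{(\hat\varphi-\varphi)^21_{\mathcal E^c}\}\le C\ell^2/(nu^2).\tag{A2}
$$

The integral of the right-hand side over all these frequencies is at most $C\ell^2/n$.

*Step 1: on $\mathcal E$, $\hat\varphi\le\varphi$.* Since $m\le N/\bar s^2$, we have $q\ge\min(1,\nu/m)\ge u/(\bar sm^{1/2})$. Lemma 2 then gives $\|z^1-z^2\|^2\le C\tau q$. Hence

$$
A\le\varphi\zeta,\qquad B=\zeta^2-\tfrac12\|z^1-z^2\|^2\ge\zeta^2-C\tau q .
$$

For $\kappa^2\hat q\le1$, it follows that

$$
2\kappa\hat A-\kappa^2\hat B\le2(\varphi+C\epsilon)\kappa\zeta-(\kappa\zeta)^2+C\epsilon\varphi+C\tau\kappa q^{1/2}.
$$

The penalty in (4) equals $\ell\tau\kappa\hat q^{1/2}$ and dominates the last term. Maximizing over $\kappa\zeta$ gives $\hat\Phi\le(\varphi+C\epsilon)^2$. Since $C\epsilon\le\ell N^{-1/2}$, the claim follows.

*Step 2: a bound for each tuning.* Write $b=b_w(s)$ and

$$
\beta=\frac{s^2\Omega_m}2+\frac1{2N}\sum_{j,a}\min\{4,w^2(X_j^a-\hat X_j)^2\}.
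$$

Take $\kappa=\varphi/b$. The inequality $\cos y\ge1-y^2/2$ and Lemma 1(a) give

$$
2\kappa A-\kappa^2B=\langle v^1,v^2\rangle-\langle v^1-\kappa z^1,v^2-\kappa z^2\rangle\ge\varphi^2(1-\beta).
$$

Also $\kappa\zeta\le\varphi$. If $\kappa^2\hat q\le1$, Lemma 2 shows that, on $\mathcal E$,

$$
\hat\Phi\ge\varphi^2(1-\beta)-C\epsilon\varphi-C\ell\tau\kappa q^{1/2}.
$$

If $\kappa^2\hat q>1$, use instead the tuning $(m,M,0)$ with coefficient one. This gives the same inequality with last term $-C\ell\tau$, which is stronger because $\kappa q^{1/2}\ge c$. As $\varphi-\hat\Phi^{1/2}\le(\varphi^2-\hat\Phi)_+/\varphi$, in both cases

$$
0\le\varphi-\hat\varphi\le\varphi\beta+C\ell N^{-1/2}+\frac{C\ell^2}{b}\Big(\frac{q_w+\nu/m}{Nm}\Big)^{1/2}\quad\text{on }\mathcal E.\tag{A3}
$$

*Step 3: the choice of $M$ and $w$.* For each admissible $m$, put

$$
\theta=\bar s(m/N)^{1/2}\le1,\qquad p_0=\frac{\theta\nu}m=\frac{\ell u}{\theta N^{1/2}}=\frac{\ell u}{\bar sm^{1/2}}<1,
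$$

and choose $x$ with $p(x)=p_0$. Let $M$ be the power of two in $[4\ell/p_0^2,8\ell/p_0^2)$, so that $M\le\theta^2N/u^2\le N$. Let $w=w(\bar s,m)$ be the largest power of two not exceeding $\min(\theta/x,2\bar s)$.

We have $w\le Cu$. This is clear if $u=\bar s$. If $u=N^{1/4}$, it follows from $x\ge cp_0$.

By symmetry and Hoeffding's inequality, the median of the $U^0$'s in an $M$-block lies outside $[-x,x]$ with probability at most $2\exp(-Mp_0^2/2)\le2n^{-2}$. When it lies inside, $|X_j^a-\hat X_j|\le o_I+x$ throughout that block $I$. Thus, by (A1),

$$
E(\beta^2)\le C(s^4m^2/n^2+w^4M^2/n^2+w^4x^4+n^{-2})\le C\theta^4.\tag{A4}
$$

If $w<2\bar s$, then $wx>\theta/2$, and Lemma 1(b) gives $q_w\le14\nu/m$. If $w=2\bar s$, Lemma 1(c) gives $q_w/b^2\le C/p_0$. Moreover $mp_0\ge c\ell$ whenever $m\ge cN^{1/4}$, since $u/\bar s\ge N^{-1/8}$.

Define

$$
\eta=\bar su^{1/2}N^{-5/4},\qquad R(s)=1+\sum_m\frac{\varphi(s)}{b_{w(\bar s,m)}(s)},
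$$

where the sum is over admissible $m$. Note that $\nu/(Nm^2)=\ell\eta^2/\theta^4$. For $m\ge cN^{1/4}$, (A3) and (A4) now yield

$$
E\{(\hat\varphi-\varphi)^21_{\mathcal E}\}\le C\Big(\varphi^2\theta^4+\frac{\ell^3}N+\frac{\ell^5\eta^2R^2}{\varphi^2\theta^4}\Big).\tag{A5}
$$

*Step 4: the choice of $m$.* Suppose that $\varphi^2>\ell^3\eta R$. Take $m$ to be the largest power of two not exceeding $N(\ell^3\eta R)^{1/2}/(\varphi\bar s^2)$. Since $\varphi\le C/\bar s$,

$$
N/\bar s^2\ge m\ge cN^{3/8}u^{1/4}\bar s^{-1/2}\ge cN^{1/4}.
$$

So $m$ is admissible, (A5) applies, and $\varphi^2\theta^4\asymp\ell^3\eta R$. If instead $\varphi^2\le\ell^3\eta R$, we use Step 1 alone. In either case,

$$
E\{(\hat\varphi-\varphi)^21_{\mathcal E}\}\le\min\{\varphi^2,\ C\ell^3(N^{-1}+\eta R)\}.
$$

By Lemma 1(d), the integral of $R$ over the frequencies sharing a given $\bar s$ is at most $C\ell\bar s$. Summing over $\bar s\le4S$ and adding (A2) proves the first assertion. The second follows from the bound $\varphi^2$, (3) and (A2). ∎

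### A.3. Proof of Theorem 1

*Part (i).* Apply Proposition 1 with $S=n^{\gamma(\alpha)}$, which is allowed because $\gamma(\alpha)<3/8$. The expression in braces is of order $S/n$ for $S\le n^{1/6}$, of order $S^{5/2}n^{-5/4}$ for $n^{1/6}\le S\le n^{1/4}$, and of order $S^2n^{-9/8}$ for $S\ge n^{1/4}$. In the corresponding regimes of (1), each equals $S^{1-2\alpha}=n^{-r(\alpha)}$. Plancherel's identity gives the result.

*Part (ii).* Put $S=N^{1/(2\alpha)}$. We estimate $\varphi$ by $\hat\varphi$ for $|s|\le S/\ell^4$ and by zero for $|s|>S$. These ranges contribute at most $CS/n$, by Proposition 1 and (3). On the remaining band, $\varphi\le\bar\varphi=\ell^{4\alpha+1}N^{-1/2}$. We use a single tuning there, defined as follows.

- Put $\delta=N^{-(\alpha-3)/(24\alpha)}$, and let $m=M$ be the largest power of two not exceeding $\delta^4N/S^2$.
- Put $p_0=\ell m^{-1/2}$. Let $\hat x$ be the distance between the order statistics of ranks $\lceil m(1/2\pm p_0)\rceil$ of the $Y^0$'s in the first block.
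- Let $w$ be the largest power of two not exceeding $\min(\delta/\hat x,4S)$.

If $\hat B\ge\ell^3\hat q/m$, estimate $\varphi(s)$ by $\hat A/\hat B^{1/2}$, truncated to $[0,\bar\varphi]$. Otherwise estimate it by zero. Fourier inversion defines $f_U^*$.

Choose $x_1$ and $x_3$ with $p(x_1)=p_0$ and $p(x_3)=3p_0$, and let $o$ be the oscillation of $X$ over the first block. By Hoeffding's and Markov's inequalities and (A1), with probability at least $1-C\delta^2$, all block medians of the $U^0$'s lie in $[-x_1,x_1]$ and

$$
2x_1-o\le\hat x\le2x_3+o,\qquad S^2(o^2+\Omega_m)\le\delta^2/64.
$$

Work on the intersection of this event with that of Lemma 2. Its complement contributes at most $C\delta^2\bar\varphi^2\le1/n$ at each frequency.

Write $b=b_w(s)$ and $y=(q\ell/m)^{1/2}$. Since $wx_1\le\delta$, Lemma 1(a) gives $\|z^a-bv^a/\varphi\|\le C\delta b$. Also $\langle v^1,v^2\rangle=\varphi^2\{1+O(\delta^2)\}$. Hence $A=\varphi b\{1+O(\delta)\}$ and $B=b^2\{1+O(\delta)\}$. As $(m/N)^{1/2}\le\delta$, Lemma 2 gives

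$$
|\hat B-b^2|\le C\delta(b^2+y^2),\qquad|\hat A-A-\mathcal L|\le C(\delta\varphi+\epsilon)y .
$$

If $\hat B\ge\ell^3\hat q/m$, these bounds imply $b\ge c\ell y$. The estimation error is then at most $C(\delta\bar\varphi+N^{-1/2}+|\mathcal L|/b)$. Since $w$ is $\mathcal H$-measurable, $E(\mathcal L^2\mid\mathcal H)\le Cb^2/N$. This case therefore contributes at most $C/n$ at each frequency.

If $\hat B<\ell^3\hat q/m$, the same bounds imply $b^2\le C\ell^3(q_w+\nu/m)/m$. On the band, $\nu/m\le p_0\delta^{-3}$. When $w>2S$, Lemma 1(c) gives $q_w\le16b$. When $w\le2S$, we have $w\hat x>\delta/2$, so that $\hat x>2o$ and hence $\hat x\le4x_3$. Lemma 1(b) with $x=\hat x/4$ then gives $q_w\le Cp_0/\delta$. In both cases $b^2\le C\ell^3(b+p_0\delta^{-3})/m$, and so

$$
b^2\le\delta^{-4}m^{-3/2}\le C\delta^{-10}S^3N^{-3/2}=C\delta^2/N.
$$

The squared error is then $\varphi^2\le\bar\varphi\, b\,(\varphi/b)\le N^{-1}\varphi/b_w$. As $w\le4S$ does not depend on $s$, Lemma 1(d) bounds its integral by $CS/N$. The total risk is at most $CS/n$, as required. ∎

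### A.4. Proof of Theorem 2

The notation in this section is local. Let $X$ be the stationary Ornstein–Uhlenbeck process

$$
dX_t=-X_t\,dt+(2v)^{1/2}dB_t,\qquad v=C_1^{1/2}/2,
$$

which satisfies (2). Let $\phi_L$ be the $N(0,L^2)$ density. Take $L\ge1$, an integer $J\ge\ell$, and $a\in[1/n,1/(2J)]$, and put $S=J/L$. For $\vartheta\in\{0,1\}^J$, define

$$
h_\vartheta(x)=2a\sum_{k=J+1}^{2J}\vartheta_k\cos(kx/L),\qquad f_\vartheta=\phi_L(1+h_\vartheta)/Z_\vartheta,
$$

where $Z_\vartheta$ is the normalizing constant. Then $|h_\vartheta|\le1$ and $1\le Z_\vartheta\le1+e^{-J^2/2}$. The characteristic function of $f_\vartheta$ is

$$
Z_\vartheta^{-1}\Big[e^{-L^2s^2/2}+a\sum_k\vartheta_k\{e^{-(Ls-k)^2/2}+e^{-(Ls+k)^2/2}\}\Big]>0 .
$$

For $S\ge1$, its product with $(1+|s|)^\alpha$ is at most $e^{\alpha^2/(2L^2)}+CaS^\alpha$. Since $C_2>1$, the model belongs to $\mathcal P_1$ if $L\ge L_0$ and $a\le c_0S^{-\alpha}$, where $L_0\ge1$ is a large constant and $c_0$ is a small one.

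Orthogonality of the cosines on $[-\pi L,\pi L]$, where $\phi_L\ge c/L$, gives

$$
\|f_\vartheta-f_{\vartheta'}\|_2^2\ge ca^2S\quad\text{if $\vartheta$ and $\vartheta'$ differ in at least $J/8$ coordinates.}\tag{A6}
$$

The normalizing constants have a negligible effect here. Let $P_\vartheta$ be the law of the data, and let $\mathrm{KL}$ denote Kullback–Leibler divergence.

**Lemma 3.** *(a) $\mathrm{KL}(P_\vartheta,P_0)\le Cna^2J$.*

*(b) There is a constant $C_0$ with the following property. If $\ell\le W\le\min\{n^{1/2},S/(2\ell^{1/2})\}$ and $L^2W^4\ge C_0n$, then*

$$
\mathrm{KL}(P_\vartheta,P_0)\le C(1+\Lambda J+\Lambda^2J^2/W^2),\qquad\Lambda=n^2a^4LW/S^2 .
$$

*Proof.* Let $G$ have period $P$ and mean square $\overline{G^2}$ over a period. On an interval $H$ of length $P$, $\sup_H\chi^2\le P^{-1}\int_H\chi^2+2\int_H|\chi\chi'|$. Summing over periods gives

$$
\int G^2\chi^2\le\overline{G^2}\,\big(\|\chi\|_2^2+2P\|\chi\|_2\|\chi'\|_2\big).\tag{A7}
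$$

Taking $G=h_\vartheta$ and $\chi=\phi_L^{1/2}$ shows that the chi-squared divergence of $f_\vartheta$ from $\phi_L$ is at most $Ca^2J$. Revealing $X$ can only increase divergence, so (a) follows. We prove (b) in three steps.

*Step 1: reduction to a Markov process.* Let $\Sigma_X$ be the covariance matrix of $(X_{t_j})$. Under $P_0$, the error vector $U$ is Gaussian given the data $Y$, with covariance $\Gamma=(\Sigma_X^{-1}+L^{-2}I)^{-1}\le L^2I$. Let $U'$ be a conditionally independent copy of $U$ given $Y$. Since

$$
\frac{dP_\vartheta}{dP_0}=Z_\vartheta^{-n-1}E_0\Big[\prod_j\{1+h_\vartheta(U_j)\}\,\Big|\,Y\Big],
$$

we have

$$
\exp\{\mathrm{KL}(P_\vartheta,P_0)\}\le E_0\Big(\frac{dP_\vartheta}{dP_0}\Big)^2\le E_0\prod_j\{1+h_\vartheta(U_j)\}\{1+h_\vartheta(U_j')\}.\tag{A8}
$$

Let $D$ be the centred stationary Gaussian process with covariance $W^{-2}\exp(-\lambda|t-t'|)$, where $\lambda=vW^2/3\ge1$. Let $\Sigma_D$ be the covariance matrix of $(D_{t_j})$. Up to a common factor, the spectral densities of $3^{1/2}D$ and $X$ are $(\lambda^2+\omega^2)^{-1}$ and $(1+\omega^2)^{-1}$. Hence $3\Sigma_D\le\Sigma_X$. The row sums of $\Sigma_D$ are at most $Cn/W^4$, so $3\Sigma_D\le L^2I$ for a suitable $C_0$. Together these give $\Sigma_D\le2\Gamma/3$.

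The pair $(U,U')$ is centred Gaussian with cross-covariance $L^2I-\Gamma$. For vectors $\omega$ and $\omega'$, write $d=\omega-\omega'$ and $|x|_\Gamma^2=x^{\mathrm T}\Gamma x$. The inequality $|x-y|_\Gamma^2\ge|x|_\Gamma^2/3-|y|_\Gamma^2/2$ gives

$$
\operatorname{var}(\omega^{\mathrm T}U-\omega'^{\mathrm T}U')=L^2|d|^2-\tfrac12|d|_\Gamma^2+\tfrac12|2\omega-d|_\Gamma^2\ge\tfrac14L^2|d|^2+\omega^{\mathrm T}\Sigma_D\omega .
$$

Expand the product in (A8) in complex exponentials. All coefficients are nonnegative, so the expectation is at most

$$
\sum_{\omega,\omega'}e^{-\omega^{\mathrm T}\Sigma_D\omega/2}\prod_j\iota(\omega_j)\,\iota(\omega_j')\,e^{-L^2(\omega_j-\omega_j')^2/8}.
$$

Here $\iota(0)=1$, $\iota(\pm k/L)=a$ for $J<k\le2J$, and $\iota$ vanishes elsewhere. The sum over $\omega_j'$ of $\iota(\omega_j')e^{-L^2(\omega_j-\omega_j')^2/8}$ is at most $1+1/n$ if $\omega_j=0$, and at most $7a$ otherwise. Therefore

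$$
\exp\{\mathrm{KL}(P_\vartheta,P_0)\}\le4E\prod_j\{1+g(D_{t_j})\},\qquad g(x)=14a^2\sum_{k=J+1}^{2J}\cos(kx/L).\tag{A9}
$$

Note that $|g|\le1$.

*Step 2: an operator bound.* Let $\varpi=N(0,W^{-2})$. The transition operators $Q_t$ of $D$ are self-adjoint contractions on $L^2(\varpi)$, with Dirichlet form $(v/3)\int\psi'^2d\varpi$. Put $\delta=\min_j(t_j-t_{j-1})\asymp1/n$. The Markov property bounds the expectation in (A9) by the $(n+1)$th power of the norm of the nonnegative operator $Q_{\delta/2}(1+g)Q_{\delta/2}$.

If $\psi=Q_{\delta/2}\chi$ and $\int\chi^2d\varpi=1$, the spectral theorem and $(1+y)e^{-y}\le1$ give

$$
\int\psi^2d\varpi+(\delta v/3)\int\psi'^2d\varpi\le1 .
$$

Polynomials are dense and are preserved by $Q_t$. The norm is therefore at most $1+\Xi_+$, where

$$
\Xi=\sup\Big\{\int g\psi^2d\varpi-\frac{\delta v}3\int\psi'^2d\varpi:\ \psi\text{ a polynomial},\ \int\psi^2d\varpi=1\Big\}.
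$$

Hence $\mathrm{KL}(P_\vartheta,P_0)\le C+(n+1)\Xi_+$.

*Step 3: bounding $\Xi$.* Since $S\ge2W\ell^{1/2}$, we have $\int g\,d\varpi\le e^{-S^2/(2W^2)}\le n^{-2}$.

We use the Gaussian covariance identity (Houdré et al., 1998). If $\xi$ and $\xi_\rho$ are jointly Gaussian with marginal law $\varpi$ and correlation $\rho$, then, for smooth functions whose derivatives have polynomial growth,

$$
\operatorname{cov}\{F(\xi),g(\xi)\}=W^{-2}\int_0^1E\{F'(\xi)g'(\xi_\rho)\}\,d\rho .
$$

Take $F=\psi^2$ and put $y^2=\int\psi'^2d\varpi$. The Cauchy–Schwarz inequality gives

$$
\int g\psi^2d\varpi\le n^{-2}+\frac{2y}{W^2}\int_0^1\Big(\int G_\rho^2\psi^2d\varpi\Big)^{1/2}d\rho,\tag{A10}
$$

where

$$
G_\rho(x)=E\{g'(\xi_\rho)\mid\xi=x\}=-14a^2\sum_{k=J+1}^{2J}\frac kL\exp\Big\{-\frac{(1-\rho^2)k^2}{2L^2W^2}\Big\}\sin(\rho kx/L).
$$

This function has period $2\pi L/\rho$ and mean square at most $Ca^4JS^2e^{-(1-\rho)S^2/W^2}$.

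For $\chi=\psi\phi_{1/W}^{1/2}$, we have $\|\chi\|_2=1$, and integration by parts gives $\|\chi'\|_2^2\le y^2+W^2/2$. By (A7),

$$
\int G_\rho^2\psi^2d\varpi\le Ca^4JS^2L(W+y)\,\rho^{-1}e^{-(1-\rho)S^2/W^2}.
$$

Insert this in (A10), and use $\int_0^1\rho^{-1/2}e^{-(1-\rho)z}d\rho\le C/z$. With $H=a^4JL/S^2$, we obtain

$$
\Xi\le n^{-2}+\sup_{y\ge0}\big\{CH^{1/2}(W^{1/2}y+y^{3/2})-cy^2/n\big\}\le n^{-2}+C(nHW+n^3H^2).
$$

Since $n^2H=\Lambda J/W$, part (b) follows. ∎

The Varshamov–Gilbert bound supplies at least $2^{J/8}+1$ vectors, including zero, any two of which differ in at least $J/8$ coordinates. By Fano's method, if their divergences from $P_0$ are all at most $J/100$, the minimax risk is at least a constant times their least squared separation (Tsybakov, 2009, Lemma 2.9 and Theorem 2.5). By (A6), it is then at least $ca^2S$.

Write $\gamma=\gamma(\alpha)$ and take $J=\lceil Ln^\gamma\rceil$, so that $S\asymp n^\gamma$.

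*Case $\alpha\ge3$.* Take $L=L_0$ and $a=c_0S^{-\alpha}$. Lemma 3(a) gives $\mathrm{KL}\le Cc_0^2J$.

*Case $7/4\le\alpha<3$.* Take

$$
W=n^\gamma/(2\ell^{1/2}),\qquad L=(C_0n)^{1/2}/W^2,\qquad a=c_0S^{-\alpha}\ell^{-1/8}.
$$

Since $1/6<\gamma\le1/4$, we have $L\to\infty$ and $J/W^2\asymp\ell^2n^{1/2-3\gamma}\to0$. Since $\gamma(1+\alpha)>1/2$, we have $aJ\to0$. Finally, $\Lambda\asymp c_0^4n^{5/2}S^{-4\alpha-3}\asymp c_0^4$.

*Case $1<\alpha<7/4$.* Take $L=L_0$, $W=(C_0n)^{1/4}$ and $a=c_0S^{-\alpha}$. Since $1/4<\gamma<3/8$, we have $W\le S/(2\ell^{1/2})$ and $J/W^2\to0$. Also $aJ\to0$ and $\Lambda\asymp c_0^4n^{9/4}S^{-4\alpha-2}\asymp c_0^4$.

In each case the conditions of Lemma 3 hold, and $\mathrm{KL}\le J/100$ if $c_0$ is small enough. The value of $a^2S$ gives the stated bound. ∎

### A.5. Proof of Theorem 3

Put $\Delta_j=X_j^1-\check X_j$. Given $\mathcal H$, the estimator $\check\varphi(s)$ has variance at most $1/N$ and mean $\varphi(s)\rho(s)$, where $\rho(s)=N^{-1}\sum_je^{is\Delta_j}$.

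The average of the $\Delta_j$ is $\bar\Delta=N^{-1}\sum_j(X_j^1-X_j^0-U_j^0)$, so $E(\bar\Delta^2)\le C/n$. Let $\bar U_I$ be the mean of the $U^0$'s in the $M$-block $I$. For $j\in I$, $|\Delta_j|\le o_I+|\bar U_I|$. Since $|e^{iy}-1-iy|\le2\min(y^2,|y|)$,

$$
|\rho(s)-1|\le|s\bar\Delta|+Cs^2\Omega_M+\frac{CM}N\sum_I\min(s^2\bar U_I^2,|s\bar U_I|).
$$

The summands in the last term are independent, and their means and second moments are at most $C_3s^2/M$. With (A1) and $M\asymp n^{1/2}$, this gives $E|\rho(s)-1|^2\le C(s^2+s^4)/n$. By Plancherel's identity and (3),

$$
E\|\check f_U-f_U\|_2^2\le C\Big\{\frac Sn+\frac1n\int_0^S(1+s)^{4-2\alpha}ds+S^{1-2\alpha}\Big\}\le CS^{1-2\alpha},
$$

which is the upper bound.

For the lower bounds, use §A.4 with $L=L_0$ and $a=c_0S^{-\alpha}$. The $f_\vartheta$ have mean zero and variance at most $2L_0^2$, so the models belong to $\mathcal P_2$ when $C_3\ge2L_0^2$.

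For $\alpha\ge2$, take $J=\lceil Ln^{1/(2\alpha)}\rceil$ and apply Lemma 3(a). For $7/4\le\alpha<2$, take $W=(C_0n)^{1/4}$ and $J=\lceil2LW\ell^{1/2}\rceil$. Then $\Lambda\le Cn^{7/4-\alpha}\ell^{-2\alpha-1}\to0$ and $J/W^2\to0$, so Lemma 3(b) applies. In both cases $\mathrm{KL}\le J/100$, and the minimax risk is at least $cS^{1-2\alpha}$ with $S=J/L$. ∎
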